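# Strongly first order dependencies: a characterization, two counterexamples, and Π⁰₂-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of dependency atoms is *strongly first order* if adding it to first order logic with team semantics does not increase the expressive power of sentences. We characterize the strongly first order families of domain independent dependencies, with no closure assumption. We then refute two conjectures of Galliani. A strongly first order dependency need not be definable from constancy atoms, upwards closed atoms and global disjunction, and two strongly first order dependencies need not be strongly first order together. Finally, we show that being strongly first order is Π⁰₂-complete for domain independent dependencies, so it has no effective syntactic characterization.

## 1. Introduction

A $k$-ary *dependency* is an isomorphism-closed class $D$ of structures $(A,R)$ with $R\subseteq A^k$. A team $X$ over $\mathfrak A$ satisfies the atom $D\bar x$ if $(A,X(\bar x))\in D$. The logic $\mathrm{FO}(\mathcal D)$ is first order logic in negation normal form, with the usual (lax) team semantics [1, 13], extended by the atoms of the family $\mathcal D$.

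A dependency is *first order* if a first order sentence defines it. It is *domain independent* if, for $R\subseteq A^k$, membership of $(A,R)$ does not depend on $A$. We then write $R\in D$. Dependence, independence, inclusion, exclusion and anonymity atoms have both properties.

A family $\mathcal D$ is *strongly first order* (SFO) if every sentence of $\mathrm{FO}(\mathcal D)$ is equivalent to a first order sentence. The problem is to determine which families are SFO.

### Previous results

The results below are due to Galliani. The family $\mathcal D^\uparrow$ of upwards closed first order dependencies is SFO, even together with the constancy atoms $=\!(\cdot)$ [2]. So is the family of unary first order dependencies [3]. Global disjunction $\sqcup$ can be added to any SFO family without increasing expressive power [5]. Among domain independent dependencies, the SFO ones have been characterized in the following cases:

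- downwards closed dependencies [4], and more generally non-jumping ones [5];
- dependencies that remain SFO together with their complements [6];
- union closed dependencies [7];
- disjunctive embedded dependencies without inequalities [8].

In [4, 5, 6] the weaker assumption of relativizability suffices. The general domain independent case was left open in [7]. Two conjectures have guided this work.

**Definability conjecture** ([5, Conjecture 2]). Every SFO dependency is definable in $\mathrm{FO}(=\!(\cdot),\mathcal D^\uparrow,\sqcup)$ by a formula over the empty signature.

**Union conjecture** ([7]; see also [6]). A family is SFO whenever each of its members is.

### New results

Call a domain independent $D$ *inaccessible* if, whenever $R_0\subseteq R_1\subseteq\cdots$ and $\bigcup_nR_n\in D$, some $R_n$ belongs to $D$.

Let $\mathcal D$ be a family of domain independent dependencies. A *$\mathcal D$-game* consists of:

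- a set $A$ and a finite list $D_1,\dots,D_m\in\mathcal D$, with repetitions allowed (the indices $j\le m$ are its *coordinates*);
- a rooted tree of finite height and arbitrary branching, each node of which is marked $\wedge$ or $\vee$;
- for each node $x$ and coordinate $j$, a *label* $L_j(x)$, which is a relation on $A$ of the arity of $D_j$.

A *strategy* is a set $\sigma$ of nodes that contains the root, is closed under parents, contains all children of each of its $\wedge$-nodes, and contains at least one child of each of its $\vee$-nodes. Any nonempty union of strategies is a strategy. Put
$$R_j(\sigma)=\bigcup_{x\in\sigma}L_j(x).$$
The strategy is *winning* if $R_j(\sigma)\in D_j$ for every $j$.

A game is *countable* if $A$ and the tree are countable (possibly finite). It is *countably covered* if there are countably many winning strategies such that every winning strategy is a subset of one of them.

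**Theorem A.** *For a family $\mathcal D$ of domain independent dependencies, the following are equivalent.*

1. *$\mathcal D$ is SFO.*
2. *Every $D\in\mathcal D$ is first order and inaccessible, and every countable $\mathcal D$-game is countably covered.*
3. *Every $D\in\mathcal D$ is first order, and whenever a sentence of $\mathrm{FO}(\mathcal D)$ is true in a structure, the teams witnessing its truth can all be chosen first order definable with parameters.*

Thus a first order, domain independent atom can leave first order logic in just two ways. Inclusion atoms violate inaccessibility, and exclusion atoms violate covering. Covering is automatic for union closed atoms, and inaccessibility is automatic for downwards closed ones.

**Theorem B.** *The binary dependency $|\operatorname{dom}R\cap\operatorname{ran}R|\ne1$ is SFO, but is not definable in $\mathrm{FO}(=\!(\cdot),\mathcal D^\uparrow,\sqcup)$. So the definability conjecture is false.*

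**Theorem C.** *There are two domain independent dependencies, both satisfied by the empty relation, such that each is SFO but the pair is not. So the union conjecture is false.*

In particular, the definability conjecture cannot be repaired by using a larger SFO family of basic atoms.

**Theorem D.** *The set of first order sentences that define domain independent SFO dependencies is $\Pi^0_2$-complete. Hence there is no recursively enumerable set $\Sigma$ of first order sentences such that a domain independent first order dependency is SFO exactly when it is defined by a member of $\Sigma$.*

So normal form theorems like that of [7] cannot extend to the general case.

Throughout, "definable" means first order definable with parameters, unless a logic is specified. We rename bound variables apart whenever convenient.

## 2. Sentences and games

Lax team semantics corresponds to nondeterministic strategies in the evaluation game [1, 11]. We use this correspondence in both directions.

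Given a sentence $\varphi\in\mathrm{FO}(\mathcal D)$ and a structure $\mathfrak A$, define the game $G(\mathfrak A,\varphi)$ as follows. Its nodes are the pairs $(\psi,s)$, where $\psi$ is an occurrence of a subformula and $s$ assigns values to the variables quantified above it. Children are as in the usual evaluation game. Disjunctions, existential quantifiers and false literals give $\vee$-nodes, and all other nodes are $\wedge$-nodes. Each occurrence of an atom $D\bar x$ has its own coordinate, in which the node $(D\bar x,s)$ has label $\{s(\bar x)\}$. All other labels are empty.

A set $\sigma$ of nodes corresponds to the teams $X_\psi=\{s:(\psi,s)\in\sigma\}$. The clauses of team semantics say exactly that these teams witness $\mathfrak A\models\varphi$ if and only if $\sigma$ is a winning strategy.

Conversely, the *code* of a game is the structure whose domain is the disjoint union of the tree, the set $A$ and a point $\bot$. It has constants for the root $r$ and for $\bot$, the child relation $C$, a predicate $O$ for the $\vee$-nodes, and relations $L_j(x,\bar w)$ for the labels.

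**Lemma 1.** *Fix $h$ and $D_1,\dots,D_m\in\mathcal D$. There is a sentence $\Phi\in\mathrm{FO}(\mathcal D)$ such that a game of height at most $h$ with these dependencies has a winning strategy if and only if its code satisfies $\Phi$.*

*Proof.* Put $\lambda_j=\bigvee_{i\le h}L_j(x_i,\bar w)$ and
$$\mu(x,y,z)=(Ox\wedge Cxz)\vee(\neg Ox\wedge Cxy\wedge z=y)\vee(\neg Ox\wedge\neg Cxy\wedge z=\bot).$$
Let $\Phi$ have prefix $\exists x_0\forall y_1\exists x_1\cdots\forall y_{h+1}\exists x_{h+1}$, followed by
$$x_0=r\ \wedge\ \bigwedge_{i\le h}\mu(x_i,y_{i+1},x_{i+1})\ \wedge\ \bigwedge_j\forall\bar w\,\bigl(\neg\lambda_j\vee(\lambda_j\wedge D_j\bar w)\bigr).$$

Suppose that a team produced by the prefix satisfies the first order conjuncts. Every value of $x_i$ is then $\bot$ or a node of depth $i$, and the nodes occurring as values form a strategy $\sigma$. Every strategy arises this way: at each of its $\vee$-nodes, choose all the children it contains. In the $j$-th dependency conjunct the split of the team is forced, and that conjunct says $R_j(\sigma)\in D_j$. ∎

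## 3. Proof of Theorem A

A *certificate* for $R\in D$ is a finite $F\subseteq R$ such that every $S$ with $F\subseteq S\subseteq R$ belongs to $D$. The next lemma and the proof of inaccessibility adapt the elementary chain argument of [7].

**Lemma 2.** *Let $D$ be first order and domain independent. If some $R\in D$ has no certificate, then there are an elementary chain $(A_n,R_n)_{n\in\mathbb N}$ of members of $D$ and relations $S_n\notin D$ with $R_n\subseteq S_n\subseteq R_{n+1}$. Consequently, $D$ is inaccessible if and only if every member of $D$ has a certificate.*

*Proof.* Let $R\subseteq A^k$ have no certificate, and let $(B,Q)\equiv(A,R)$. Add to the elementary diagram of $(B,Q)$ the sentences $S\subseteq Q$, $\neg D(S)$, and $S(\bar b)$ for $\bar b\in Q$.

Every finite part of this theory is satisfiable in $(A,R)$. Interpret its constants so that its diagram sentences and the relevant facts $Q(\bar b)$ hold, and then use the absence of a certificate to choose $S$. Compactness gives $(B',Q')\succeq(B,Q)$ and $S\notin D$ with $Q\subseteq S\subseteq Q'$. Iterating gives the chain.

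For such a chain, $\bigcup S_n=\bigcup R_n\in D$ by the elementary chain theorem, so $D$ is not inaccessible. Conversely, a certificate for the union of an increasing sequence is contained in one of its terms, and that term belongs to $D$. ∎

### (1) implies (2)

Each $D\in\mathcal D$ is first order, since it is defined by the sentence $\forall\bar x(\neg R\bar x\vee(R\bar x\wedge D\bar x))$.

*Inaccessibility.* Suppose that it fails, and take the chain from Lemma 2. Let $G_d$ be the game on $\bigcup A_n$ with an $\vee$-root, whose label is empty, and $\wedge$-leaves labelled $S_0,\dots,S_d$. It has no winning strategy. The sentence of Lemma 1 is equivalent to a first order sentence, so an ultraproduct of the $G_d$ over a nonprincipal ultrafilter $\mathcal U$ has no winning strategy either.

However, its root and standard leaves form a strategy whose relation is $\bigcup_nS_n^{\mathcal U}=\bigcup_nR_n^{\mathcal U}$. This relation belongs to $D$, because the ultrapowers $(A_n,R_n)^{\mathcal U}$ form an elementary chain of members of $D$. This is a contradiction.

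*Covering.* Let $G$ be a countable game and $W$ its set of winning strategies. For a node $x$, obtain $G^x$ as follows: at each $\vee$-node that is a proper ancestor of $x$, delete all children off the path to $x$, together with their subtrees. Every strategy of $G^x$ is a strategy of $G$ containing $x$. Every strategy of $G$ containing $x$ restricts to a strategy of $G^x$.

For $\mathcal F\subseteq W$, form a game $G_{\mathcal F}$ with a new $\wedge$-root. Attach to this root one copy of $G$ and, for each $f\in\mathcal F$, a new $\vee$-node. Attach to the node for $f$ a copy of $G^x$ for each node $x\notin f$. New nodes have empty labels.

A strategy of $G_{\mathcal F}$ projects onto a strategy of $G$ that has the same relations $R_j$ and is contained in no member of $\mathcal F$. Every strategy of $G$ contained in no member of $\mathcal F$ is such a projection. Hence $G_{\mathcal F}$ has no winning strategy exactly when every member of $W$ is contained in a member of $\mathcal F$.

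In particular, $G_W$ has no winning strategy. By Löwenheim–Skolem, its code has a countable elementary substructure that contains $A$ and the plain copy of $G$, and that contains the whole countable subtree at $f$ whenever it meets it. This substructure is the code of $G_{\mathcal F}$ for a countable $\mathcal F\subseteq W$. By Lemma 1 and (1), $G_{\mathcal F}$ has no winning strategy. So $G$ is countably covered.

### (2) implies (3)

We need a variant of the Chang–Makkai theorem [10]. The idea of passing from countability to definability appears in the downwards closed case in [4]. Here maximal solutions need not exist.

In the following lemma $I$ is a finite tuple of relations. Inclusions and unions of such tuples are taken componentwise, and a tuple is finite if all its components are.

**Lemma 3.** *Let $L$ be a finite signature and $\Psi(I)$ a first order sentence over $L\cup\{I\}$. Suppose that in every countable $L$-structure:*

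*(a) there are countably many solutions of $\Psi$ such that every solution is contained in one of them;*

*(b) if $I\subseteq K$ are solutions, there is a finite $F\subseteq K$ such that every $J$ with $I\cup F\subseteq J\subseteq K$ is a solution.*

*Then every $L$-structure with a solution has a definable solution, and $\exists I\,\Psi$ is equivalent to a first order sentence.*

*Proof.* We write the proof for one relation. For a tuple, work componentwise with the same parameters $\bar c$.

Suppose that $(\mathfrak A,I)\models\Psi$ but $\mathfrak A$ has no definable solution. For each $n$, add a symbol $\approx$ relating pairs of $n$-tuples. For a tuple $\bar c$ and a finite set $F$ of tuples, put
$$J(\bar c,F)=\{\bar x:\exists\bar y\,(I\bar y\wedge\bar c\bar x\approx\bar c\bar y)\}\cup F.$$
Let $T$ be the first order theory asserting that:

- $\Psi(I)$ holds and $\approx$ is reflexive;
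- tuples related by $\approx$ agree on $\theta$, for each $L$-formula $\theta$;
- no $J(\bar c,F)$ satisfies $\Psi$ (one axiom for each length of $\bar c$ and size of $F$).

A finite part of $T$ holds in $(\mathfrak A,I)$ when $\approx$ is interpreted as agreement on the finitely many formulas $\theta$ involved, because every $J(\bar c,F)$ is then definable in $\mathfrak A$. So $T$ has a countable recursively saturated model. In its $L$-reduct $\mathfrak B$, tuples of the same type are conjugate under automorphisms [10, §2.4]. From now on $I$ denotes the relation in this model.

Let $K_0,K_1,\dots$ be given by (a) in $\mathfrak B$. The closed sets $\{g:gI\subseteq K_n\}$ cover the Polish group $\operatorname{Aut}(\mathfrak B)$. By the Baire category theorem, one of them contains a coset $g_0\operatorname{Aut}(\mathfrak B/\bar c)$, with $\bar c$ a finite tuple. The solution $K=g_0^{-1}K_n$ therefore contains $gI$ for every automorphism $g$ fixing $\bar c$. It follows that
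$$I\subseteq J(\bar c,\emptyset)\subseteq K.$$
By (b), some $J(\bar c,F)$ is a solution, contradicting $T$.

Thus $\Psi(I)$ entails the infinite disjunction of the sentences $\exists\bar c\,\Psi(\theta(\cdot,\bar c))$, over all $L$-formulas $\theta$. By compactness it entails a finite subdisjunction, which is equivalent to $\exists I\,\Psi$. ∎

Now assume (2), and let $\varphi$ have a syntax tree of height $h$. Regard the nodes of depth $d$ in a strategy for $G(\mathfrak A,\varphi)$ as a finite tuple $X_d$ of relations, with one team for each subformula at that depth. Let $\Psi_d(X_0,\dots,X_d)$ be the property that $X_0,\dots,X_d$ are the levels of depth at most $d$ of some winning strategy.

The property $\Psi_h$ is first order, because the dependencies are. Suppose that $d\ge1$ and $\Psi_d$ is first order. We apply Lemma 3 with $I=X_d$, treating $X_0,\dots,X_{d-1}$ as part of the structure. Consider a countable such structure that has a solution, and let $Z$ be the set of nodes described by $X_0,\dots,X_{d-1}$.

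For (a), delete the nodes of depth less than $d$ that lie outside $Z$, together with their subtrees. Mark all remaining nodes of depth less than $d-1$ with $\wedge$. The strategies of this countable game are exactly the original strategies whose part of depth less than $d$ is $Z$. The game is countably covered, and restricting a cover to depth $d$ gives (a).

For (b), let $I\subseteq K$ be solutions, and let $\kappa$ be a winning strategy witnessing that $K$ is one. By Lemma 2, each $R_j(\kappa)$ has a certificate. So there is a finite $H\subseteq\kappa$ such that every strategy between $H$ and $\kappa$ is winning. Let $F\subseteq K$ consist of the nodes of depth $d$ on the paths from the root to members of $H$. Given $I\cup F\subseteq J\subseteq K$, put
$$\rho=Z\cup\{x\in\kappa:x\text{ is in the subtree rooted at a member of }J\}.$$
This is a strategy: the requirements at depth $d-1$ hold because $I\subseteq J$, and the others are inherited from $\kappa$. Since $H\subseteq\rho\subseteq\kappa$, it is winning. So $J$ is a solution.

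By Lemma 3, $\Psi_{d-1}$ is first order. Moreover, whenever $\Psi_{d-1}$ holds, some $X_d$ definable in $(\mathfrak A,X_0,\dots,X_{d-1})$ satisfies $\Psi_d$. By downward induction this holds for all $d\ge1$.

If $\mathfrak A\models\varphi$, start with the root level $X_0$ and choose $X_1,\dots,X_h$ successively in this way. All of them are definable in $\mathfrak A$.

### (3) implies (1)

By (3) and compactness, for each $\varphi$ there are finitely many tuples of formulas $\bar\theta_1,\dots,\bar\theta_n$ in the signature of $\varphi$ such that
$$\Psi_h(\bar X)\ \to\ \bigvee_{i\le n}\exists\bar c\ \Psi_h(\bar\theta_i(\cdot,\bar c))\tag{†}$$
is valid. The consequent is a first order sentence equivalent to $\varphi$. This proves Theorem A. ∎

## 4. Applying the criterion

### Several relations

It is convenient to let a dependency be a first order, domain independent class $\mathcal C$ of tuples $(Q_1,\dots,Q_r)$ of relations, with arities $1\le k_i\le k$. To reduce this to one relation, decode a relation $R$ of arity $r+1+k$ by
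$$Q_i=\{(x_1,\dots,x_{k_i}):R(u_0,\dots,u_r,x_1,\dots,x_k)\text{ and }u_0=u_i\text{ for some }\bar u,x_{k_i+1},\dots,x_k\}.$$
The relations whose decoding lies in $\mathcal C$ form an ordinary first order, domain independent dependency. Decoding commutes with unions, and over a set with at least two elements every tuple of relations is a decoding. Hence condition (2) of Theorem A can be checked directly on $\mathcal C$, using games labelled by tuples of relations.

### Envelopes

Fix a countable game $G$ whose dependencies are first order. Let $\mathcal N$ be a countable elementary submodel of a sufficiently large $H(\chi)$, with $G\in\mathcal N$. We use three standard facts:

- all nodes of $G$ and all elements of $A$ belong to $\mathcal N$;
- anything definable in $H(\chi)$ from finitely many members of $\mathcal N$ belongs to $\mathcal N$;
- every nonempty set in $\mathcal N$ has a member in $\mathcal N$.

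Fix a winning strategy $\sigma$. An *envelope* is a strategy $\tau\in\mathcal N$ with $\sigma\subseteq\tau$. Since $\mathcal N$ is countable, **to prove that $G$ is countably covered it suffices to find a winning envelope for each winning $\sigma$.**

If $Z\in\mathcal N$ is a set of nodes containing $\sigma$, then the union of all strategies contained in $Z$ is an envelope. So envelopes exist and are downwards directed. "For all small envelopes" will mean "for all envelopes contained in some fixed envelope". Taking $Z$ to be the set of nodes whose relevant label avoids $Y$ gives:

$(*)$ *If $Y\in\mathcal N$ is disjoint from a component of $R_j(\sigma)$, then it is disjoint from that component of $R_j(\tau)$ for all small envelopes $\tau$.*

Call a coordinate $j$ *tame* if $R_j(\tau)\in D_j$ for all small envelopes $\tau$, and *wild* otherwise. For each wild $j$, fix an envelope $\tau_j$ with $R_j(\tau_j)\notin D_j$. Fix an envelope $\tau_*$, contained in all the $\tau_j$, such that every envelope inside $\tau_*$ satisfies all tame coordinates.

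In each application, it remains to find an envelope inside $\tau_*$ that satisfies the wild coordinates.

## 5. Proof of Theorem B

Write $c(R)=\operatorname{dom}R\cap\operatorname{ran}R$, and let $D=\{R:|c(R)|\neq1\}$. This dependency is first order and domain independent. It is inaccessible: if $c(R_n)$ is a singleton throughout an increasing sequence, then $c(\bigcup R_n)$ is the same singleton.

Every coordinate $j$ is tame. This is clear if $|c(R_j(\sigma))|\ge2$, or if no envelope violates coordinate $j$. Otherwise $c(R_j(\sigma))=\emptyset$, and $c(R_j(\tau))=\{a\}$ for some envelope $\tau$. The element $a$ is missing from the domain or the range of $R_j(\sigma)$. By $(*)$, $c(R_j(\tau'))=\emptyset$ for all small envelopes $\tau'\subseteq\tau$. So $D$ is SFO by Theorem A.

For undefinability, work over an infinite set $M$ in the empty signature. For a team $X$ and a finite $e\subseteq M$, let $X^e$ be the union of the images of $X$ under all permutations of $M$ fixing $e$ pointwise. Enlarging $e$ shrinks $X^e$.

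*Claim.* If $X$ satisfies $\varphi\in\mathrm{FO}(=\!(\cdot),\mathcal D^\uparrow,\sqcup)$, then there is a finite $e$ such that every $Y$ with $X\subseteq Y\subseteq X^e$ satisfies $\varphi$.

We argue by induction on $\varphi$.

- For literals and upwards closed atoms, take $e=\emptyset$. For a constancy atom, put the constant values in $e$.
- The cases $\wedge$, $\sqcup$ and $\forall$ follow directly from the induction hypothesis.
- For a disjunction witnessed by $X=X_1\cup X_2$, take an $e$ that works for both parts, and split $Y$ into $Y\cap X_1^e$ and $Y\cap X_2^e$.
- For an existential quantifier witnessed by $X'$, take the $e$ for $X'$, and use the assignments in $(X')^e$ that extend a member of $Y$.

Now let $X(x,y)=P\times Q$, where $P$ and $Q$ are disjoint and infinite. Then $X$ satisfies $Dxy$. Given a finite $e$, choose distinct $p,p'\in P\setminus e$. The pair $(p,p')$ belongs to $X^e(x,y)$, and adding it makes the intersection of domain and range equal to $\{p'\}$. So $Dxy$ violates the claim. ∎

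## 6. Proof of Theorem C

Four branches of a binary tree can split first as $1+3$ or as $2+2$, and both shapes occur in every perfect subtree (compare [9]). Each of our two dependencies accepts a single branch, or a tree that begins with one prescribed shape. Each dependency on its own lets us cover the branches by countably many trees of its shape. Together they accept only single branches.

### The dependencies

A *ranked forest* is a structure $(U,\le,\preccurlyeq)$ in which $\le$ is a partial order, the points below any point form a chain, and $\preccurlyeq$ is a total preorder extending $\le$. Chains and comparability always refer to $\le$.

For $t\in\{1,2\}$, a *$t$-frame* in $P\subseteq U$ consists of points $u,v,a_1,\dots,a_4,c_1,\dots,c_4\in P$ such that:

- $u$ and $v$ are incomparable, $u\le a_i$ for $i\le t$, and $v\le a_i$ for $i>t$;
- the $a_i$ are pairwise incomparable;
- $a_i\le c_i$ and $a_i\preccurlyeq c_k$ for all $i,k$;
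- every point of $P$ is comparable with some $c_i$.

Consider tuples $(E,Q_1^+,Q_1^-,Q_2^+,Q_2^-)$ of binary relations, and put $P=\operatorname{dom}E$ and $U=\operatorname{ran}E$. Call the tuple *$t$-bad* if:

- **(B1)** $E=P\times U$ and $P\subseteq U$.
- **(B2)** For each $i$, the restrictions of $Q_i^+$ and $Q_i^-$ to $U$ partition $U^2$, and the restrictions of $Q_1^+,Q_2^+$ form a ranked forest $(U,\le,\preccurlyeq)$.
- **(B3)** For every $x\in U$ there is $p\in P$ with $x\preccurlyeq p$.
- **(B4)** $P$ is not a chain and has no $t$-frame.

Let $\mathcal C_t$ consist of the tuples that are not $t$-bad. It is first order and domain independent, and it contains the tuple of empty relations.

It is also inaccessible. In an increasing sequence of bad tuples the forests form a chain of substructures, so the union satisfies (B1)–(B3), and its $P$ is not a chain. A frame in the union would be a frame in some term of the sequence. So the union is bad.

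### The pair is not SFO

Order $2^{<\omega}$ by the prefix relation and rank it by length.

*No prefix-closed $P\subseteq2^{<\omega}$ has both a 1-frame and a 2-frame.* Given a $t$-frame, let $\ell=\max_i|a_i|$. The words of length $\ell$ in $P$ are exactly the four distinct words $c_i{\restriction}\ell$, and every shorter word of $P$ is a prefix of one of them. Their longest common prefix is that of $u$ and $v$, and the next letter divides them into groups of sizes $t$ and $4-t$. If a second frame gives a length $\ell'\ge\ell$, restriction maps its four words onto the four words of length $\ell$. This map is bijective, so the group sizes agree.

Now consider the following game, with one coordinate for $\mathcal C_1$, one for $\mathcal C_2$, and the same labels in both. The root is a $\wedge$-node whose label contains the two orders on $2^{<\omega}$ and their complements. It has an $\vee$-child for each $n\in\mathbb N$. That child has a $\wedge$-leaf for each word $w$ of length $n$, contributing $\{\text{prefixes of }w\}\times2^{<\omega}$ to $E$.

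Every strategy satisfies (B1)–(B3), with $P$ an infinite prefix-closed set. So it is winning exactly when $P$ is a single infinite branch. There are $2^{\aleph_0}$ winning strategies, and none is contained in another. By Theorem A, $\{\mathcal C_1,\mathcal C_2\}$ is not SFO.

### Each $\mathcal C_t$ is SFO

Use the setting of Section 4 for a countable $\mathcal C_t$-game. Write $E_j(\rho),P_j(\rho),U_j(\rho)$ for the sets determined by $R_j(\rho)$.

**Step 1: the wild coordinates.** For wild $j$, let $M_j\in\mathcal N$ be the ranked forest of the bad tuple $R_j(\tau_j)$. If $\rho\subseteq\tau_*$, then $P_j(\rho)$ and $U_j(\rho)$ are subsets of $M_j$. If $R_j(\rho)$ also satisfies (B2), its forest is a substructure of $M_j$. We therefore read all order notions in $M_j$.

The tuple $R_j(\sigma)$ satisfies (B1)–(B3) and has no $t$-frame. Indeed, the possible failures are these:

- $p\in P$ and $x\in U$ but $(p,x)\notin E$, or $p\in P\setminus U$;
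- a pair from $U$ lies in neither $Q_i^+$ nor $Q_i^-$ (the rest of (B2) is then inherited from $\tau_j$);
- $x\in U$, and $P$ avoids $\{p:x\preccurlyeq p\}$;
- the points of a frame lie in $P$, and $P$ avoids the points comparable with no $c_i$.

By $(*)$, any of these would persist in all small envelopes, making $j$ tame.

Since $\sigma$ is winning, $P_j(\sigma)$ must be a chain. By $(*)$ and wildness, it is contained in no chain belonging to $\mathcal N$. In particular, it is nonempty and has no upper bound in $M_j$. Its downward closure $b_j(\sigma)$ is therefore a maximal chain, and $b_j(\sigma)\notin\mathcal N$.

**Step 2: nearby strategies.** Call a wild $j$ *fixed* if $U_j(\sigma)\in\mathcal N$, and *moving* otherwise. Let $\Omega$ be the set of strategies $\rho\subseteq\tau_*$ such that, for every wild $j$:

- $R_j(\rho)$ satisfies (B1)–(B3);
- the downward closure $b_j(\rho)$ of $P_j(\rho)$ is a maximal chain of $M_j$;
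- $U_j(\rho)=U_j(\sigma)$ if $j$ is fixed.

Then $\sigma\in\Omega\in\mathcal N$. Two members of $\Omega$ are *apart* if their $b_j$ differ for every wild $j$ and their $U_j$ differ for every moving $j$. Every member of $\Omega\cap\mathcal N$ is apart from $\sigma$.

For finite $Z\subseteq A^2$, write $\rho\equiv_Z\rho'$ if $E_j(\rho)\cap Z=E_j(\rho')\cap Z$ for all wild $j$. Every $\equiv_Z$-class of $\Omega$ belongs to $\mathcal N$. Call $\rho\in\Omega$ *crowded* if, for every finite $Z$, its $\equiv_Z$-class contains a strategy apart from it.

Each class meets $\mathcal N$, so $\sigma$ is crowded. By elementarity, each $\equiv_Z$-class of $\sigma$ contains a crowded member of $\mathcal N$. For a crowded $\rho\in\mathcal N$, the strategies witnessing crowdedness can also be chosen in $\mathcal N$.

**Step 3: four strategies.** Put $\sigma_4=\sigma$ and choose a crowded $\sigma_1\in\Omega\cap\mathcal N$. We use the fact that sufficiently high points of distinct maximal chains in a forest are incomparable.

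For moving $j$, neither of $P_j(\sigma_1),P_j(\sigma_4)$ contains the other, and the two sets $U_j$ differ. Choose $x_j$ in the $U_j$ of just one of these strategies, and $p_j$ in the $P_j$ of just the other. The pair $(p_j,x_j)$ belongs to neither $E_j(\sigma_1)$ nor $E_j(\sigma_4)$.

For fixed $j$, choose incomparable $u_j\in P_j(\sigma_1)$ and $v_j\in P_j(\sigma_4)$.

Let $Z$ consist of all the pairs $(p_j,x_j)$, $(u_j,u_j)$ and $(v_j,v_j)$. Choose $\sigma_2,\sigma_3\in\Omega\cap\mathcal N$ as follows.

- If $t=1$, take a crowded $\sigma_2\equiv_Z\sigma_4$, and then $\sigma_3\equiv_Z\sigma_2$ apart from $\sigma_2$.
- If $t=2$, take $\sigma_2\equiv_Z\sigma_1$ apart from $\sigma_1$, and $\sigma_3\equiv_Z\sigma_4$.

Let $j$ be fixed. By (B1), $u_j\in P_j(\sigma_i)$ for $i\le t$, and $v_j\in P_j(\sigma_i)$ for $i>t$. The four maximal chains $b_j(\sigma_i)$ are distinct: strategies in the same group are apart, and $u_j,v_j$ are incomparable. Choose pairwise incomparable $a_i^j\in P_j(\sigma_i)$, above $u_j$ for $i\le t$ and above $v_j$ for $i>t$. The four strategies have the same $U_j$. So (B3) gives $c_i^j\in P_j(\sigma_i)$ with $a_i^j\le c_i^j$ and $a_k^j\preccurlyeq c_i^j$ for every $k$.

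**Step 4: the envelope.** Put
$$\tau=\sigma_1\cup\sigma_2\cup\sigma_3\cup\bigcup\{\rho\in\Omega:\rho\equiv_Z\sigma\text{ and }c_4^j\in P_j(\rho)\text{ for all fixed }j\}.$$
Then $\tau\in\mathcal N$ and $\sigma\subseteq\tau\subseteq\tau_*$.

For moving $j$, we have $p_j\in P_j(\tau)$ and $x_j\in U_j(\tau)$, but $(p_j,x_j)\notin E_j(\tau)$. So (B1) fails. For fixed $j$, the set $P_j(\tau)$ is a union of chains, each containing some $c_i^j$. So the chosen points form a $t$-frame.

In both cases $R_j(\tau)$ is not bad. Hence $\tau$ is a winning envelope, and $\mathcal C_t$ is SFO by Theorem A. ∎

## 7. Proof of Theorem D

### The upper bound

A sentence $D(R)$ is domain independent if and only if it agrees with its relativization to every nonempty subset containing the field of $R$. This is a single first order validity. For such a $D$, Theorem A shows that being SFO is equivalent to the following: for every $\varphi\in\mathrm{FO}(D)$, some sentence of the form (†) is valid. This condition is $\Pi^0_2$.

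### The reduction

It is $\Pi^0_2$-complete to decide, from an index of a recursively enumerable set $W$ containing $0$, whether $W=\mathbb N$. By the Davis–Putnam–Robinson–Matiyasevich theorem [12], we can compute terms $p,q$ in $0,S,+,\cdot$ with
$$W=\{n:\exists\bar y\in\mathbb N\ \ p(n,\bar y)=q(n,\bar y)\}.$$

Add unary functions $\mathrm{par},\mathrm{var},\mathrm{lev}$ and unary predicates $\mathrm{Num},\mathrm{Bit},\mathrm{Act}$. Elements of $\mathrm{Num}$ are *numbers*, and the other elements are *moves*. A *state* is a move or $0$. Write $\mathrm{bit}(t)\in\{0,1\}$ for the truth value of $\mathrm{Bit}(t)$. A move $t$ is a *$v$-extension* of $s$ if
$$\mathrm{par}(t)=s,\qquad\mathrm{var}(t)=v,\qquad\mathrm{lev}(t)=S(\mathrm{lev}(s)).$$
Consider the following finitely many $\forall\exists$ axioms.

- **(K1)** The numbers include $0$ and all values of $\mathrm{var}$, are closed under $S,+,\cdot$, and satisfy the recursion equations for $+$ and $\cdot$. Also $\mathrm{lev}(0)=0$, and $p(x,\bar y)=q(x,\bar y)$ implies $\mathrm{Act}(x)$ for all numbers $x,\bar y$.
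- **(K2)** Every state $s$ with $\mathrm{Act}(\mathrm{lev}(s))$ has a $v$-extension for every number $v$.
- **(K3)** There are moves $t,t'$ with $\mathrm{var}(t)=\mathrm{var}(t')$ and $\mathrm{bit}(t)\ne\mathrm{bit}(t')$.

Consider tuples consisting of a unary relation $P$ and a pair $Q^+,Q^-$ for each predicate and for the graph of each function and constant. Call a tuple *bad* if, after restriction to $P$, each pair partitions the appropriate power of $P$, and the relations $Q^+$ describe a model of (K1)–(K3) with domain $P$.

Let $\mathcal C_W$ consist of the tuples that are not bad. It is domain independent, and a first order definition is computable from the index of $W$. It is inaccessible, because $\forall\exists$ axioms are preserved under unions of chains.

We show that $\mathcal C_W$ is SFO if and only if $W=\mathbb N$. The reason is that a game of finite height can enforce (K2) for only boundedly many levels.

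### The case $W\ne\mathbb N$

Let $n\ge1$ be the least number outside $W$. Take the structure whose numbers are $\mathbb N$, with the usual arithmetic and $\mathrm{Act}=W$. Its moves are the nonempty sequences of length at most $n$ over $\mathbb N\times\{0,1\}$, and $0$ serves as the empty sequence. The function $\mathrm{par}$ deletes the last pair, $\mathrm{var}$ and $\mathrm{bit}$ read that pair, and $\mathrm{lev}$ gives the length. All unspecified values are $0$.

Form a game whose $\wedge$-nodes are the states, with root $0$. A state $s$ of length less than $n$ has an $\vee$-child for each $v\in\mathbb N$, whose two children are the $v$-extensions of $s$. Each state contributes itself to $P$. The root also contributes all numbers to $P$, together with the full relations $Q^+,Q^-$ of the structure.

Every strategy describes a substructure satisfying (K1) and (K2). So it wins exactly when (K3) fails. This happens exactly when, for some $f:\mathbb N\to\{0,1\}$, it always chooses just the bit $f(v)$ at $v$. There are $2^{\aleph_0}$ such strategies, and none is contained in another. By Theorem A, $\mathcal C_W$ is not SFO.

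### The case $W=\mathbb N$

Use the setting of Section 4 for a countable $\mathcal C_W$-game of height $h$. For wild $j$, let $M_j\in\mathcal N$ be the model described by $R_j(\tau_j)$. If $\rho\subseteq\tau_*$ and $R_j(\rho)$ is bad, it describes the substructure of $M_j$ on $P_j(\rho)$.

Call a state of $M_j$ *finite* if its level is the value of a numeral. The state $0$ is finite, and so is every extension of a finite state. Since $W=\mathbb N$, (K1) gives $\mathrm{Act}(\mathrm{lev}(s))$ for every finite state $s$.

By $(*)$, each of the following would make $j$ tame:

- some tuple from $P_j(\sigma)$ lies in neither member of a pair $Q^+,Q^-$;
- $P_j(\sigma)$ omits $0$ or is not closed under the functions of $M_j$;
- the substructure on $P_j(\sigma)$ violates (K2).

So $R_j(\sigma)$ describes a substructure satisfying (K2) and the universal axioms (K1). Since $\sigma$ wins, this substructure violates (K3).

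Let $\Omega\in\mathcal N$ be the set of strategies $\rho\subseteq\tau_*$ such that, for every wild $j$, the set $P_j(\rho)$ is a substructure of $M_j$ satisfying (K2) and violating (K3). For $\rho\in\Omega$,
$$f_j^\rho=\{(\mathrm{var}(t),\mathrm{bit}(t)):t\text{ a move in }P_j(\rho)\}$$
is a function on the numbers of $P_j(\rho)$. Two members of $\Omega$ *clash at $v$* in coordinate $j$ if their functions are both defined at $v$ and differ there. A *neighbourhood* is a set $\Omega'\in\mathcal N$ with $\sigma\in\Omega'\subseteq\Omega$. A state $s$ *descends from* $s_0$ if $\mathrm{par}^i(s)=s_0$ for some $i\ge0$.

Fix a wild $j$ and omit it from the notation. We have four facts.

**(i)** *No function in $\mathcal N$ contains $f^\sigma$.* Otherwise, by $(*)$, all moves in small envelopes would agree with that function, and $j$ would be tame.

**(ii)** *Every neighbourhood $\Omega'$ has a member that clashes with $\sigma$.* Otherwise $\sigma$ is among the members of $\Omega'$ that clash with no member of $\Omega'$. The union of their functions is a function in $\mathcal N$, contradicting (i).

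**(iii)** *If $\alpha,\beta\in\Omega$ clash at $v$ and $s\in P(\alpha)\cap P(\beta)$ is a finite state, then each of $P(\alpha),P(\beta)$ contains a $v$-extension of $s$, and no $v$-extension lies in both.* This follows from (K2) and the definition of a clash.

**(iv)** *For $\rho_1,\dots,\rho_r\in\Omega\cap\mathcal N$, some finite state of $P(\sigma)$ lies in no $P(\rho_i)$.* By (i), choose $v_i\in\operatorname{dom}f^\sigma$ with $(v_i,f^\sigma(v_i))\notin f^{\rho_i}$. Starting from $0$, take successive $v_1$-, …, $v_r$-extensions in $P(\sigma)$. The last state works, because each $P(\rho_i)$ is closed under $\mathrm{par}$.

A *hole* in a strategy $\pi\subseteq\tau_*$ is a pair $(s,v)$ consisting of a finite state and a number, both in $P(\pi)$, such that $P(\pi)$ contains no $v$-extension of $s$. If $\pi$ has a hole, then $R_j(\pi)$ is not bad.

**Lemma 4.** *Let $\Omega'$ be a neighbourhood and $s_0\in P(\sigma)$ a finite state. There are $\alpha,\beta\in\Omega'\cap\mathcal N$ and a strategy $\pi\subseteq\alpha\cup\beta$ with a hole $(s,v)$, where $s$ descends from $s_0$ and $s\notin P(\sigma)$.*

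*Proof.* Put $\Omega_0=\Omega'$. Let $\Omega_{k+1}$ consist of those $\rho\in\Omega_k$ such that every node of $\rho$ belongs to a member of $\Omega_k$ that clashes with $\rho$. By (ii) and induction, each $\Omega_k$ is a neighbourhood.

By (ii), choose $\rho\in\Omega_{h+1}$ that clashes with $\sigma$ and has $s_0\in P(\rho)$. By (iii), $s_0$ has an extension $s_1\in P(\rho)\setminus P(\sigma)$. No state descending from $s_1$ belongs to $P(\sigma)$.

It suffices to find a strategy, contained in the union of two members of $\Omega'$, with a hole whose state descends from $s_1$. This statement has all its parameters in $\mathcal N$, so the two members can then be chosen in $\mathcal N$. Suppose that there is no such strategy.

A *$k$-configuration* is a tuple $(\alpha,\beta,\tilde s,s,x)$ such that:

- $\alpha\in\Omega'$ and $\beta\in\Omega_k$;
- $\tilde s\in P(\alpha)\setminus P(\beta)$ and $s\in P(\beta)\setminus P(\alpha)$ are finite states descending from $s_1$;
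- $x\in\beta$ is a node whose label contributes $s$ to $P$.

Its *exit* is the first node on the path from the root to $x$ that is not in $\alpha$. The exit exists because $x\notin\alpha$, and its depth is between $1$ and $h$.

There is an $h$-configuration. Take $\alpha=\rho$, choose $\beta\in\Omega_h$ that clashes with $\rho$ and contains a node of $\rho$ contributing $s_1$, and apply (iii).

Now take a $(k+1)$-configuration with exit $w$. Choose $\gamma\in\Omega_k$ that contains $x$ and clashes with $\beta$, say at $v$.

We must have $v\in P(\alpha)$. Otherwise $(\tilde s,v)$ would be a hole in $\alpha\cup\beta$, since a $v$-extension of $\tilde s$ could lie neither in $P(\alpha)$, which is closed under $\mathrm{var}$, nor in $P(\beta)$, which is closed under $\mathrm{par}$.

Let $\pi$ consist of $\alpha$ and the nodes of $\gamma$ in the subtree rooted at $w$. This is a strategy, and $s,v\in P(\pi)$. By assumption $(s,v)$ is not a hole, so $P(\pi)$ contains a $v$-extension $s'$ of $s$. Since $s\notin P(\alpha)$, we have $s'\notin P(\alpha)$. So $s'$ is contributed by a node $x'\in\gamma$ in the subtree rooted at $w$.

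By (iii), $s'\notin P(\beta)$, and $s$ has a $v$-extension $\tilde s'\in P(\beta)\setminus P(\gamma)$. Thus $(\beta,\gamma,\tilde s',s',x')$ is a $k$-configuration. Its exit is strictly deeper than $w$, because $w\in\beta$.

After $h$ such steps we obtain an exit of depth greater than $h$, a contradiction. ∎

Now treat the wild coordinates one at a time. Maintain a neighbourhood $\Omega'$, initially $\Omega$, and a finite set $\Lambda\subseteq\Omega\cap\mathcal N$, initially empty. At coordinate $j$:

1. Use (iv) to choose a finite state $s_0\in P_j(\sigma)$ outside $P_j(\rho)$ for all $\rho\in\Lambda$.
2. Apply Lemma 4 to obtain $\alpha_j,\beta_j,\pi_j$ and a hole $(s^j,v^j)$.
3. Add $\alpha_j,\beta_j$ to $\Lambda$, and replace $\Omega'$ by the neighbourhood $\{\rho\in\Omega':s^j\notin P_j(\rho)\}$.

In coordinate $j$, the strategy $\sigma$ and all $\alpha_i,\beta_i$ with $i\ne j$ omit $s^j$. For earlier $i$ this follows from step 1, and for later $i$ from step 3. They therefore omit all extensions of $s^j$. Hence $\pi=\sigma\cup\bigcup_j\pi_j$ has the hole $(s^j,v^j)$ in every wild coordinate $j$.

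Let $\tau$ be the union of all strategies $\rho\subseteq\tau_*$ such that, for every wild $j$, the set $P_j(\rho)$ contains no $v^j$-extension of $s^j$. Then $\tau\in\mathcal N$ and $\pi\subseteq\tau$, and $\tau$ has the same holes. So $\tau$ is a winning envelope, and $\mathcal C_W$ is SFO by Theorem A.

This proves $\Pi^0_2$-completeness. Finally, if a set $\Sigma$ as in Theorem D existed, we could enumerate the sentences defining domain independent SFO dependencies by enumerating proofs of domain independence and of equivalence with members of $\Sigma$. A $\Pi^0_2$-complete set is not recursively enumerable. ∎

## 8. Scope

Theorem A assumes domain independence, as does the problem left open in [7]. The assumption cannot simply be dropped from condition (2): the totality atom $R=A^k$ is SFO, yet an increasing union of non-total relations can be total. The implication from (3) to (1) holds for arbitrary dependencies, and we leave open whether its converse does. The two counterexamples, the $\Pi^0_2$ lower bound and the absence of an effective syntax all apply to the unrestricted problem as well.
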